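# Slices and geometric parts of quotients of MGL: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine and Tripathi computed the slices of the localized quotients of MGL. In characteristic zero they also identified the $(2*,*)$-parts of these spectra in terms of Levine–Morel algebraic cobordism. We prove both results, in their general forms, from two short lemmas. The proof uses no diagrams of monomials, no spectral sequence and no Chern classes with supports. It does not assume the case of MGL itself, so it also reproves Spitzweck's slice theorem and Levine's comparison theorem.

## 1. Statements and previous work

Write $T=S^{2,1}$, and write $f_n$ and $s_n$ for the effective covers and slices in $\mathrm{SH}(S)$. For an abelian group $G$, let $N\otimes G$ be the smash product of $N$ with the Moore spectrum of $G$. Let $\mathbb L=\mathbb Z[a_1,a_2,\dots]$ be the Lazard ring, with $\deg a_i=i$.

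Choose a subset $I\subset\{1,2,\dots\}$ and a set $Z$ of homogeneous elements of
$$A=\mathbb L/(a_i:i\in I)=\mathbb Z[a_j:j\notin I].$$
A *localized quotient* $(E,\Lambda)$ of MGL is the pair
$$E=\bigl(\mathrm{MGL}/(a_i:i\in I)\bigr)[Z^{-1}],\qquad \Lambda=A[Z^{-1}],$$
or its reduction modulo an integer $\ell\ge2$. The set $Z$ may contain integers, so the examples include $BP$, $BP\langle n\rangle$, $E(n)$, $k(n)$ and $K(n)$.

Let $k$ be a field of characteristic zero, and let $X$ be closed in a smooth quasi-projective $k$-scheme $Y$ of pure dimension $m$. For $N\in \mathrm{SH}(k)$ put
$$N_n=N^{-2n,-n}(k),\qquad N'_n(X)=N_X^{2m-2n,\,m-n}(Y).$$
There is a canonical map $\vartheta:\Omega_*(X)\to \mathrm{MGL}'_*(X)$. For an MGL-module $N$ it gives the natural *classifying map*
$$\theta:\Omega_*(X)\otimes_{\mathbb L}N_*\longrightarrow N'_*(X),\qquad u\otimes v\longmapsto\vartheta(u)\cdot v .$$

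**Main Theorem** (Levine–Tripathi [LT]). *Let $(E,\Lambda)$ be a localized quotient of* MGL.

*(a) Let $S$ be essentially smooth over a field of characteristic exponent $c$, and suppose $c=1$ or $c\in Z$. Then $s_nE\cong\Sigma_T^nH\mathbb Z\otimes\Lambda_n$ for all $n$.*

*(b) Over a field of characteristic zero, $E_*=\Lambda$, and*
$$\theta:\Omega_*(X)\otimes_{\mathbb L}\Lambda\longrightarrow E_X^{2m-2*,\,m-*}(Y)$$
*is an isomorphism for every $X\subset Y$ as above.*

Levine and Tripathi obtain this from two general theorems, which we also prove.

**Theorem A** ([LT, 2.3–2.5]). *Let $S$ be Noetherian of finite dimension, $R$ an effective commutative ($E_\infty$) ring spectrum over $S$, and $M$ an effective $R$-module. Let $x_i\in R^{-2d_i,-d_i}(S)$, $d_i>0$, be a finite or infinite sequence, and put $A=\mathbb Z[x_1,x_2,\dots]$ with $\deg x_i=d_i$. Suppose that the canonical map $M/(x_1,x_2,\dots)\to s_0M$ is an isomorphism. Then multiplication by monomials gives isomorphisms of $R$-modules*
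$$\Phi_n:\Sigma_T^ns_0M\otimes A_n\longrightarrow s_nM .$$
*For any set $Z\subset A$ of homogeneous elements,*
$$s_n(M[Z^{-1}])\cong\Sigma_T^ns_0M\otimes A[Z^{-1}]_n,$$
*and likewise modulo $\ell$.*

**Theorem B** ([LT, 5.11]). *Let $\operatorname{char}k=0$, and let $N$ be an* MGL*-module in the homotopy category, possibly only modulo phantom maps. Suppose that for every finitely generated field $F/k$:*

*(i) the map $N^{2*,*}(k)\to N^{2*,*}(F)$ is bijective;*

*(ii) the product $\mathrm{MGL}^{1,1}(F)\otimes N^{2*,*}(F)\to N^{2*+1,*+1}(F)$ is surjective.*

*Then $\theta$ is an isomorphism for every $X\subset Y$.*

### Previous proofs

Spitzweck [Sp] computed the slices of MGL from the Hopkins–Morel isomorphism, whose proof is in Hoyois [Ho]. He expresses $f_n\mathrm{MGL}$ as a homotopy colimit over a category of monomials. Levine and Tripathi prove Theorem A by the same method, building the coherent diagram in a model category [LT, §§1–2].

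Part (b) for MGL is Levine's comparison theorem [Le2]. Its proof computes the cohomology of fields with the slice spectral sequence and a realization functor. It then develops Chern classes with supports, in order to express the boundary of a unit by Levine–Morel divisor classes. The proofs in [Le3] and [LT] import this boundary formula, and [LT, §5] adds a theory of modules over oriented duality theories.

One can also pass from MGL to a quotient by long exact sequences, using that $\mathrm{MGL}^{a,b}$ vanishes on smooth schemes for $a>2b$. Annala and Shin record this argument for $H\mathbb Z$ [AS, §1.1]. It assumes Levine's theorem, and so depends on the machinery behind that theorem.

### What is new

The theorems are known. The contribution is the proof, which has two ingredients.

1. **Lemma 1** is a graded Nakayama lemma that needs no coherence, and not even commutativity of the operators. Applied to slices, it gives Theorem A. Applied to the cohomology of a field, it gives (i) and (ii), with no spectral sequence or realization.
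2. **Lemma 3** replaces Levine's boundary formula. We never compute the boundary of a rational function. We use only that a rational function is determined by its divisor, up to a global unit.

Induction through successive quotients is a classical device; compare Hoyois's computation of the coefficients of MGL [Ho, Prop. 8.2]. The induction on dimension in §7 is Levine's [Le2]. I have not found this proof of Theorem A, or the argument of Lemma 3, in the literature.

## 2. What we quote

We use the formal properties of $\mathrm{SH}(S)$ and homotopy purity [MV]. In particular, $f_n$ and $s_n$ are exact, preserve sums, and satisfy $f_n\Sigma_T=\Sigma_Tf_{n-1}$ and $s_n\Sigma_T=\Sigma_Ts_{n-1}$. The cohomology of a function field means the colimit over its smooth models. We also use the following published results.

**(Q1) Hopkins–Morel–Hoyois** [Ho, Thm. 7.12]. For $S$ essentially smooth over a field of characteristic exponent $c$, the orientation induces an isomorphism $\mathrm{MGL}/(a_1,a_2,\dots)[1/c]\cong H\mathbb Z[1/c]$.

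**(Q2) Effectivity and connectivity.** MGL is effective [Sp, §3] and connective for the homotopy $t$-structure [Ho, Cor. 3.9]. Connective spectra are closed under colimits, extensions and $\Sigma_T$. By Morel's theorem, a connective $N\in\mathrm{SH}(k)$ has $N^{a,b}(F)=0$ for $a>b$ and every function field $F$ [Ho, Thm. 2.3].

**(Q3) Motivic cohomology** [MVW, Lectures 3–4]. It vanishes in negative weights. For a field, $H^{a,b}(F)=0$ if $a>b$. The only nonzero groups of weight $0$ or $1$ are $H^{0,0}(F)=\mathbb Z$ and $H^{1,1}(F)=F^\times$.

**(Q4) Levine–Morel** [LM, Thm. 4.5.1]. In characteristic zero, $\Omega_*(X)$ is a nonnegatively graded $\mathbb L$-module, and the cycle map induces $\Omega_*(X)/\mathbb L_{>0}\Omega_*(X)\cong \mathrm{CH}_*(X)$.

**(Q5) The map $\vartheta$** [Le1, Thm. 3.4, Prop. 4.2]. In characteristic zero, $\mathrm{MGL}'_*(X)$ is independent of $Y$. It has projective push-forwards, compatible with the localization sequences. The map $\vartheta$ sends $[g:V\to X]$ to $g_*(1)$. It is $\mathbb L$-linear and commutes with projective push-forward and open restriction.

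## 3. A Nakayama lemma

Let $R$ be a commutative ring spectrum and $M$ an $R$-module. Let $x_i\in R^{-2d_i,-d_i}(S)$ be a sequence with $d_i>0$, and put $A=\mathbb Z[x_1,x_2,\dots]$. Define
$$M_0=M,\qquad M_j=\operatorname{cofib}\bigl(x_j:\Sigma_T^{d_j}M_{j-1}\to M_{j-1}\bigr),\qquad M_\infty=\operatorname{hocolim}_jM_j .$$
For a finite sequence, $M_\infty$ is the last term. Thus $M_\infty=M/(x_1,x_2,\dots)$ is the tensor product over $R$ of $M$ and all the $R/x_i$. It does not depend on the order of the $x_i$, and it may be formed in stages.

Let $h$ be a homological functor from $R$-modules to abelian groups that preserves sums, and hence sequential homotopy colimits. Define graded groups $h_s(N)$ by
$$h_s(N)_n=h(\Sigma^{-s}\Sigma_T^{-n}N).$$
Each $x_i$ acts on $h_s(N)$ with degree $d_i$, naturally in $N$. There are exact sequences
$$h_{s+1}(M_{j-1})\to h_{s+1}(M_j)\to h_s(M_{j-1})\xrightarrow{x_j}h_s(M_{j-1})\to h_s(M_j).\tag{1}$$
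For a graded subgroup $V\subset h_s(M)$, define $\varphi:A\otimes V\to h_s(M)$ on ordered monomials by
$$\varphi(x_{i_1}\cdots x_{i_r}\otimes v)=x_{i_1}(\cdots(x_{i_r}v)),\qquad i_1\le\dots\le i_r .$$

**Lemma 1.** *Suppose that for each $s$ the graded groups $h_s(M_j)$ are bounded below, uniformly in $j$.*

*(a) If $V\to h_s(M_\infty)$ is onto, then $\varphi$ is onto, and so is every map $h_s(M)\to h_s(M_j)$.*

*(b) If $V\to h_s(M_\infty)$ is bijective and $h_{s+1}(M)\to h_{s+1}(M_\infty)$ is onto, then $\varphi$ is bijective.*

*Proof.* Put $P_j=\mathbb Z[x_{j+1},x_{j+2},\dots]\otimes V$. Let $\varphi_j:P_j\to h_s(M_j)$ be the restriction of $\varphi$, followed by $h_s(M)\to h_s(M_j)$. Since $x_j$ is the first variable of $P_{j-1}$, the following diagram with exact rows commutes:
$$\begin{array}{ccccc}
P_{j-1}&\xrightarrow{\ x_j\ }&P_{j-1}&\xrightarrow{\,x_j\mapsto0\,}&P_j\\
\downarrow{\scriptstyle\varphi_{j-1}}&&\downarrow{\scriptstyle\varphi_{j-1}}&&\downarrow{\scriptstyle\varphi_j}\\
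h_s(M_{j-1})&\xrightarrow{\ x_j\ }&h_s(M_{j-1})&\longrightarrow&h_s(M_j).
\end{array}$$
The colimit of the $\varphi_j$ along the right-hand squares is $V\to h_s(M_\infty)$. We argue by induction on the degree $n$, for all $j$ at once. For $n\ll0$ all the groups vanish.

(a) Suppose every $\varphi_j$ is onto in degrees $<n$. If $u\in h_s(M_{j-1})_n$ maps to $\varphi_j(p)$, with $p\in P_j\subset P_{j-1}$, then $u-\varphi_{j-1}(p)=x_ju'$ with $\deg u'<n$. Hence $u$ lies in the image of $\varphi_{j-1}$. So the maps $\operatorname{coker}\varphi_{j-1}\to\operatorname{coker}\varphi_j$ are injective in degree $n$. Their colimit is zero, so every $\varphi_j$ is onto in degree $n$. This gives both assertions.

(b) Apply (a) to the whole of $h_{s+1}(M)$. It shows that the first map in (1) is onto, so $x_j$ is injective on $h_s(M_{j-1})$.

Suppose every $\varphi_j$ is injective in degrees $<n$. If $p\in(\ker\varphi_{j-1})_n$ maps to zero in $P_j$, then $p=x_jp'$ and $x_j\varphi_{j-1}(p')=0$. Hence $p'=0$. So the maps $\ker\varphi_{j-1}\to\ker\varphi_j$ are injective in degree $n$. Their colimit is zero, so every $\varphi_j$ is injective in degree $n$. Surjectivity is (a). ∎

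## 4. The slices

*Proof of Theorem A.* Each $M_j$ is effective, and the fibre of $M_{j-1}\to M_j$ is $1$-effective. Hence $s_0M\cong s_0M_\infty$, which defines the canonical map $M_\infty\to s_0M$. The hypothesis gives $s_nM_\infty=0$ for $n\ne0$.

On the summand of an ordered monomial $x^\alpha$ of degree $n$, define $\Phi_n$ to be $s_n$ of $x^\alpha:\Sigma_T^nM\to M$. Let $K\in\mathrm{SH}(S)$ be compact and take $h(N)=[K,s_0N]$. Then
$$h_s(N)_n=[\Sigma^s\Sigma_T^nK,\ s_nN].$$
The groups $h_s(M_j)$ vanish in negative degrees, and $h_s(M)_0\to h_s(M_\infty)$ is bijective for every $s$. Lemma 1(b), with $V=h_0(M)_0$, says that $[\Sigma_T^nK,\Phi_n]$ is bijective. Compact objects generate $\mathrm{SH}(S)$, so $\Phi_n$ is an isomorphism.

The remaining assertions are formal. Since $R$ is effective, the forgetful functor from $R$-modules and its left adjoint both preserve $n$-effective objects. So the forgetful functor commutes with slices, and $\Phi_n$ is an isomorphism of $R$-modules.

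The $x_i$ commute up to powers of the switch $\langle-1\rangle$ of $T\wedge T$. The switch acts trivially on slices, because $\langle-1\rangle-1$ factors through the $1$-effective spectrum $\Sigma^\infty\mathbb G_m$. Thus $\Phi_*$ is $A$-linear. Now $M[Z^{-1}]$ is a telescope of multiplications by elements of $Z$, and $s_n$ preserves telescopes and cofibres. This gives the last two formulas. ∎

*Proof of the Main Theorem (a).* Take $R=\mathrm{MGL}$ and $M=\mathrm{MGL}[1/c]/(a_i:i\in I)$, and let $x_1,x_2,\dots$ list the remaining $a_j$. Then $M$ and $M_\infty$ are effective, and $M_\infty=H\mathbb Z[1/c]$ by (Q1). Motivic cohomology vanishes in negative weights, so $f_1M_\infty=0$. Hence $M_\infty\cong s_0M$, and Theorem A applies. ∎

## 5. The cohomology of a field

In §§5–7 the field $k$ has characteristic zero. A unit $f$ on a smooth scheme $U$ defines a class
$$[f]\in\mathrm{MGL}^{1,1}(U),\qquad \Sigma^\infty U_+\xrightarrow{f}\Sigma^\infty(\mathbb G_m,1)=\Sigma^{1,1}\mathbf 1\to\Sigma^{1,1}\mathrm{MGL}.$$
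This construction commutes with pullback. For $H\mathbb Z$ the same construction gives the identification $F^\times=H^{1,1}(F)$.

**Proposition 2.** *Let $F/k$ be finitely generated.*

*(a) Every localized quotient $(E,\Lambda)$ has $E^{-2*,-*}(F)=\Lambda$ and satisfies (i) and (ii).*

*(b) The map $f\mapsto[f]$ is a group isomorphism $F^\times\to\mathrm{MGL}^{1,1}(F)$.*

*Proof.* Take $M=\mathrm{MGL}/(a_i:i\in I)$ and let $x_1,x_2,\dots$ list the remaining $a_j$, so that $M_\infty=H\mathbb Z$. This time take $h(N)=N^{0,0}(F)$. Then
$$h_s(N)_n=N^{-2n-s,-n}(F).$$
By (Q2), $h_s(M_j)_n=0$ for $n<-s$. By (Q3),
$$h_{-1}(M_\infty)=0,\qquad h_0(M_\infty)=\mathbb Z\ \text{ in degree }0,\qquad h_1(M_\infty)=F^\times\ \text{ in degree }-1 .$$

(a) Apply Lemma 1(a) with $s=-1$ and $V=0$, and then with $s=1$ and $V$ generated by the images of the classes $[f]$. Then apply Lemma 1(b) with $s=0$ and $V=\mathbb Z\cdot1$. We obtain
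$$h_{-1}(M)=0,\qquad h_1(M)=\sum_{f}\,[f]\cdot h_0(M),\qquad h_0(M)\cong A .$$
The last isomorphism is $\mathbb L$-linear, since $a_i\cdot1=0$ for $i\in I$.

Passing to the telescope gives the same three statements for $N=M[Z^{-1}]$, with $A[Z^{-1}]$ in place of $A$. This ring is torsion-free. So the exact sequence
$$h_1(N)\to h_1(N/\ell)\to h_0(N)\xrightarrow{\ell}h_0(N)\to h_0(N/\ell)\to h_{-1}(N)=0$$
shows that $h_0(N/\ell)=A[Z^{-1}]/\ell$ and that $h_1(N)\to h_1(N/\ell)$ is onto. Thus $h_0(E)=\Lambda$ and (ii) holds in all cases. The identifications commute with pullback from $k$ to $F$, which gives (i).

(b) Take $I=\emptyset$. By (1), the kernel of $h_1(M_{j-1})_{-1}\to h_1(M_j)_{-1}$ is a quotient of $h_1(M_{j-1})_{-1-j}=0$. So the homomorphism $\mathrm{MGL}^{1,1}(F)\to H^{1,1}(F)=F^\times$ is injective. It sends $[f]$ to $f$, so it is bijective with inverse $f\mapsto[f]$. ∎

## 6. The boundary of a rational function

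For each integral closed $C\subset X$ choose a projective resolution $\tilde C\to C$. Write $[\tilde C]$ for its class in the algebraic cobordism of any closed subset containing $C$. By (Q4) and induction on the degree,
$$\text{the classes }[\tilde C]\text{ generate }\Omega_*(X)\text{ over }\mathbb L.\tag{2}$$

Let $d=\dim X$, and let $\eta$ run over the generic points of the $d$-dimensional components $X_\eta$ of $X$. For $G=\Omega_*$ or $N'_*$, put
$$G(X_{<d})=\operatorname{colim}_WG(W),$$
where $W$ runs over the closed subsets of $X$ of dimension $<d$. Let $i:G(X_{<d})\to G(X)$ be the push-forward.

For large $W$, the scheme $X_{\rm red}\setminus W$ is smooth of pure dimension $d$, with trivial normal bundle in $Y\setminus W$. Fix a trivialization. The long exact sequence for supports and homotopy purity give an exact sequence
$$\bigoplus_\eta N^{2(d-n)-1,\,d-n}(k(\eta))\xrightarrow{\partial}N'_n(X_{<d})\xrightarrow{i}N'_n(X)\xrightarrow{\rho}\bigoplus_\eta N^{2(d-n),\,d-n}(k(\eta)).\tag{3}$$
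It is natural in the spectrum $N$. For $N=\mathrm{MGL}$ it is the localization sequence of (Q5).

**Lemma 3.** *For each $\eta$ and each $f\in k(\eta)^\times$ there is an element $r_f\in\Omega_{d-1}(X_{<d})$ with $i(r_f)=0$ and $\vartheta(r_f)=\partial[f]$.*

*Proof.* Push-forward along $\tilde X_\eta\to X$ commutes with $i$, $\vartheta$ and $\partial$. So we may assume that $X$ is smooth and connected.

By Proposition 2, $\mathrm{MGL}^{0,0}$ of a field is $\mathbb Z$. Restriction to the points of codimension one therefore defines a homomorphism
$$\operatorname{cyc}:\mathrm{MGL}'_{d-1}(X_{<d})\to\operatorname{Div}(X).$$
It sends $\vartheta[\tilde D]$ to $D$ for each prime divisor $D$, and it kills classes supported in dimension $\le d-2$. There is a universal sign $\epsilon$ such that
$$\operatorname{cyc}\partial[g]=\epsilon\operatorname{div}(g)\qquad\text{for all }g\in k(X)^\times.\tag{4}$$

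To check (4), note that the coefficient of $D$ on the left is additive in $g$ and can be computed near the generic point of $D$. It vanishes if $g$ is a unit there, since then $[g]$ extends. If $g$ is a uniformizer, it is locally a smooth map to $\mathbb A^1$ with zero fibre $D$. By naturality, the coefficient is then that of the coordinate of $\mathbb A^1$ at $0$. This is a generator $\epsilon$ of $\mathbb Z$, because the boundary map $\mathbb A^1/\mathbb G_m\to\Sigma\mathbb G_m$ is an equivalence.

Now write $\operatorname{div}(f)=\sum n_DD$. The class $\sum n_D[\tilde D]\in\Omega_{d-1}(X)$ maps to zero in $\mathrm{CH}_{d-1}(X)$. By (Q4) and (2), it equals a sum $\sum\lambda_C[\tilde C]$ with $\lambda_C\in\mathbb L_{>0}$ homogeneous and $\dim C\le d-2$. Put
$$r_f=\epsilon\Bigl(\sum n_D[\tilde D]-\sum\lambda_C[\tilde C]\Bigr)\in\Omega_{d-1}(X_{<d}).$$
Then $i(r_f)=0$ and $\operatorname{cyc}\vartheta(r_f)=\epsilon\operatorname{div}(f)$.

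Since $i\vartheta(r_f)=0$, the sequence (3) and Proposition 2(b) give $\vartheta(r_f)=\partial[g]$ for *some* $g\in k(X)^\times$. By (4), $\operatorname{div}(g)=\operatorname{div}(f)$. So $f/g$ is a unit on $X$, and $[f/g]$ extends over $X$. Hence $\partial[f]-\partial[g]=\partial[f/g]=0$. ∎

## 7. The geometric part

*Proof of Theorem B.* An element $v\in N_e$ defines a map of spectra $\Sigma_T^e\mathrm{MGL}\to\mathrm{MGL}\wedge N\to N$. So the maps in (3) commute with $u\mapsto u\cdot v$. We use the module axioms only on the cohomology of compact objects, where phantom maps act as zero.

We argue by induction on $d=\dim X$, starting from $X=\emptyset$. By induction and passage to the colimit,
$$\theta:\Omega_*(X_{<d})\otimes_{\mathbb L}N_*\to N'_*(X_{<d})\quad\text{is bijective.}\tag{5}$$
By (2), every element of $\Omega_*(X)\otimes_{\mathbb L}N_*$ has the form
$$w=i(b)+\sum_\eta[\tilde X_\eta]\otimes v_\eta,\qquad b\in\Omega_*(X_{<d})\otimes_{\mathbb L}N_*,\quad v_\eta\in N_*.$$
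For such an element, $\rho\theta(w)=(v_\eta|_{k(\eta)})_\eta$.

*Surjectivity.* Let $y\in N'_*(X)$. By (i) we can choose the $v_\eta$ so that $\rho\theta(w)=\rho(y)$. Then $y-\theta(w)$ comes from $N'_*(X_{<d})$ by (3), so it lies in the image of $\theta$ by (5).

*Injectivity.* Suppose $\theta(w)=0$. By (i) all $v_\eta$ vanish, so $w=i(b)$ and $i\theta(b)=0$. By (3), (ii) and (i), there are finitely many rational functions $f_j$ on the $X_\eta$ and elements $v_j\in N_*$ with
$$\theta(b)=\sum_j\partial[f_j]\cdot v_j=\theta\Bigl(\sum_jr_{f_j}\otimes v_j\Bigr).$$
The second equality is Lemma 3. By (5), $b=\sum_jr_{f_j}\otimes v_j$. Hence $w=\sum_ji(r_{f_j})\otimes v_j=0$. ∎

*Proof of the Main Theorem (b).* Combine Proposition 2(a) with Theorem B. ∎

## 8. Complements

**Convergence.** We did not need the slice spectral sequence. Its strong convergence [LT, Thm. 4.7] follows from the same kind of induction. Take $S$ to be the spectrum of a field, and $M$ as in the proof of the Main Theorem (a).

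We claim that every $f_qM_j$ is $q$-connective. For $q\le0$ this is (Q2). For $q>0$, the fibre of $f_qM_{j-1}\to f_qM_j$ is $\Sigma_T^{d_j}f_{q-d_j}M_{j-1}$, which is $q$-connective by induction on $q$. Since $f_qM_\infty=0$, each $f_qM_j$ is a colimit of iterated extensions of such fibres. This proves the claim.

The property passes to $T$-shifts, telescopes and cofibres, so $f_qE$ is $q$-connective. For smooth $U$, the group $(f_qE)^{a,b}(U)$ therefore vanishes for $q>\dim U+b-a$ [Ho, Cor. 2.4]. It equals $E^{a,b}(U)$ for $q\le-b$. This gives strong convergence.

**The characteristic.** The hypothesis on $c$ in part (a) enters only through (Q1). Using instead the integral Hopkins–Morel isomorphism of the recent preprint [BH, Thm. 7.2], the same proof gives (a) without that hypothesis. Nothing above depends on [BH].
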